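\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}\par\smallskip}

\title{A Trichotomy for Quantified $H$-Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{quantified constraint satisfaction problem} $\QCSP(H)$ for a
fixed finite loopless graph $H$. Our main result is that this problem is
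Pspace-complete whenever $H$ is connected and not bipartite. This proves the
trichotomy conjectured by Martin and Madelaine in 2006, the quantified
counterpart of the Hell--Ne\v{s}et\v{r}il theorem. More generally, we show that
for every loopless digraph $H$ without sources and sinks, $\QCSP(H)$ is in P,
NP-complete or Pspace-complete. It is Pspace-complete if $H$ is connected and has
algebraic length one, and is in NP otherwise. In the hard cases we also determine
the complexity for every fixed number of quantifier alternations. As a corollary,
the CSP with counting quantifiers is Pspace-complete on every non-bipartite
loopless graph.

The proof selects one coordinate from each polymorphism of $H$, compatibly with
minors, so that fixing this coordinate always leaves a non-surjective operation.
Such a selection lets the universal player forbid one symbol of a large alphabet.
We show that this weak power already suffices for Pspace-hardness.
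\end{abstract}

\noindent\emph{Keywords:} quantified constraint satisfaction, graph homomorphism,
smooth digraph, polymorphism, loop lemma, counting quantifiers, Pspace-complete

\section{Introduction}

For a fixed finite structure $\bB$, the \emph{constraint satisfaction problem}
$\CSP(\bB)$ asks whether an existentially quantified conjunction of atoms holds
in $\bB$. Hell and Ne\v{s}et\v{r}il \cite{HN} proved that on a loopless graph this
problem is in P if the graph is bipartite, and NP-complete otherwise. Barto, Kozik
and Niven \cite{BKN} extended the dichotomy to \emph{smooth} digraphs, those with
no sources and no sinks. Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk20} later
proved it for all finite structures.

Allowing universal quantifiers as well gives the \emph{quantified} problem
$\QCSP(\bB)$, about which much less is known. It is Pspace-complete on cliques of
size at least three \cite{BBCJK}, and there is a trichotomy on semicomplete
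digraphs \cite{DMM}. On general templates it can also be complete for coNP, DP,
$\Theta_2^{\rm P}$ or $\Pi_2^{\rm P}$ \cite{ZM,Zhuk24}. For graphs, which in this
paper are always undirected and loopless, Martin and Madelaine proved the
following.

\begin{theorem}[\cite{MM}]\label{thm:old}
Let $H$ be a graph.
\begin{compactenum}[(i)]
\item $\QCSP(H)$ is in P if $H$ is bipartite.
\item $\QCSP(H)$ is NP-complete if $H$ is neither bipartite nor connected.
\item $\QCSP(H)$ is Pspace-complete if $H$ is connected and has exactly one
cycle, and this cycle is odd.
\end{compactenum}
\end{theorem}

They conjectured that (iii) holds for all connected non-bipartite graphs. The
question arose again in the study of counting quantifiers \cite{MMS}, and Martin
and Stacho \cite{MS} name the missing trichotomy as an obstacle to refining their
own dichotomy. It is recorded as unresolved in \cite{BL}. Zhuk \cite{Zhuk24} has
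since shown that every QCSP is in $\Pi_2^{\rm P}$ or Pspace-complete, according to
whether a certain tuple of relations is definable. His theorem does not say which
graphs define such a tuple.

In this paper we {\bf prove the conjecture}.

\begin{theorem}\label{thm:graphs}
Let $H$ be a graph. Then $\QCSP(H)$ is in P if $H$ is bipartite, NP-complete if
$H$ is non-bipartite and disconnected, and Pspace-complete if $H$ is
non-bipartite and connected.
\end{theorem}

The argument covers {\bf all loopless smooth digraphs}, and it preserves the
number of quantifier alternations. A digraph has \emph{algebraic length one} if
some closed walk traverses exactly one more edge forwards than backwards.
Connectivity of digraphs ignores the directions of edges.

\begin{theorem}\label{thm:smooth}
Let $H$ be a loopless smooth digraph.
\begin{compactenum}[(i)]
\item If $H$ is connected and has algebraic length one, then $\QCSP(H)$ is
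Pspace-complete. For every $k\geq1$, its restriction to $\Pi_{2k}$ sentences is
$\Pi_{2k}^{\rm P}$-complete and its restriction to $\Sigma_{2k+1}$ sentences is
$\Sigma_{2k+1}^{\rm P}$-complete.
\item Otherwise $\QCSP(H)$ is polynomial-time equivalent to the CSP of a finite
structure, and so is in P or NP-complete.
\end{compactenum}
\end{theorem}

Following \cite{MMS,MS}, let $X$-$\CSP(H)$ be the variant whose sentences use the
quantifiers $\exists^{\geq j}$ (``there are at least $j$'') for $j\in X$. When all
of these quantifiers are available, the NP-complete case of
Theorem~\ref{thm:graphs} disappears.

\begin{corollary}\label{cor:counting}
Let $H$ be a non-bipartite graph, and let $j$ be the largest number of vertices in
a non-bipartite component of $H$. Then $X$-$\CSP(H)$ is Pspace-complete whenever
$\{1,j\}\subseteq X$.
\end{corollary}

The usual hardness proofs for CSPs pass to a core, add constants, and restrict
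attention to a definable subset. These steps are not available for the QCSP,
because universal variables continue to range over all of $H$. We work instead
with all polymorphisms of $H$ and select one coordinate from each. Selections that
are compatible with minors are the standard source of NP-hardness
\cite{BOP,BBKO}. We construct one with an additional property: no polymorphism is
surjective once its selected coordinate is fixed (Theorem~\ref{thm:selector}). We
then show that this property implies Pspace-hardness on any template
(Theorem~\ref{thm:hard}).

The construction starts from a loop lemma whose closest predecessor is the local
loop lemma of Ol\v{s}\'ak \cite{Olsak}. The type of hypothesis is his, and for
graphs the lemma should be credited to him. He also treats strongly connected
digraphs with cycles of all lengths from two upwards, and he does not assume
finiteness. We need the lemma for all finite connected smooth digraphs of
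algebraic length one, and we prove it with the absorption method of Barto and
Kozik \cite{BK}.

Section~\ref{sec:loop} contains the loop lemma, and Section~\ref{sec:selector}
constructs the selection. Section~\ref{sec:hard} gives the reduction from
quantified Boolean formulas. In Section~\ref{sec:np} we treat the cases in NP and
deduce Theorems~\ref{thm:graphs} and~\ref{thm:smooth}.
Corollary~\ref{cor:counting} is proved in Section~\ref{sec:counting}, and
Section~\ref{sec:final} has some closing comments.

\subsection{Preliminaries}

All structures are finite and non-empty, and have finitely many relations.
Reductions are polynomial-time many-one. We view a prenex sentence as a game in
which \emph{Prover} (she) assigns the existential variables and \emph{Adversary}
(he) assigns the universal ones, in the order of quantification. The sentence is
true exactly when Prover can ensure that its quantifier-free part holds.

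\medskip\noindent{\bf Digraphs.}
Let $H=(V,E)$ be a digraph. We write $x\to y$ for $(x,y)\in E$, and $H[B]$ for the
subdigraph induced by $B$. The power $H^J$ has vertex set $V^J$, with $a\to b$
when $a_i\to b_i$ for all $i\in J$. A \emph{walk} may traverse edges in either
direction. Its \emph{pattern} is its sequence of directions, and its \emph{net
length} is the number of forward steps minus the number of backward steps. It is
\emph{directed} if all its steps are forward.

\begin{definition}
A digraph is \emph{tight} if it is smooth, connected and of algebraic length one.
\end{definition}

A \emph{fence} is a pattern of the form $(\to^k\leftarrow^k)^m$. In a smooth
digraph, there is a closed walk at every vertex with any given fence as its
pattern. For smooth $H$ and $k\geq0$, let $S_k$ be the set of pairs $(x,y)$ such
that some vertex is reached from both $x$ and $y$ by directed walks of length $k$.
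This relation is reflexive and symmetric. Its transitive closure $\theta_k$ is an
equivalence relation, $\theta_0$ is equality, and $\theta_k\subseteq\theta_{k+1}$.
The following facts are standard (cf.\ \cite{BK}).

\begin{lemma}\label{lem:tight}
For a smooth digraph $H$ the following are equivalent.
\begin{compactenum}[(i)]
\item $H$ is tight.
\item Any two vertices are joined by a walk of net length $0$.
\item $\theta_k=V^2$ for some $k$.
\item There is a fence $p$ such that for all $x,y\in V$ some walk from $x$ to $y$
has pattern $p$.
\end{compactenum}
\end{lemma}

\begin{proof}
For (i)$\Rightarrow$(ii), adjust the net length by detours around a closed walk of
net length $1$. For (iii)$\Rightarrow$(iv), take $p=(\to^k\leftarrow^k)^{|V|}$.
For (iv)$\Rightarrow$(i), follow an edge and return by a walk with pattern $p$.

For (ii)$\Rightarrow$(iii), let $\theta$ be the largest of the relations
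$\theta_k$. If $x\to x'$, $y\to y'$ and $(x',y')\in S_k$, then $(x,y)\in S_{k+1}$.
As $H$ has no sources, the same holds with $\theta$ in place of $S_k$ and
$S_{k+1}$. Hence every vertex of the quotient $H/\theta$ has exactly one
in-neighbour. It has at least one out-neighbour, and so exactly one by counting
edges. In such a digraph every walk of net length $0$ is closed. Thus (ii) gives
$\theta=V^2$.
\end{proof}

We call $p$ as in (iv) a \emph{fence for $H$}. By (iv), powers and retracts of
tight digraphs are tight.

\medskip\noindent{\bf Polymorphisms.}
Let $\bB$ be a structure with domain $V$. A \emph{polymorphism} is a homomorphism
$F:\bB^J\to\bB$, where $J$ is a finite non-empty set of \emph{coordinates}. Its
\emph{diagonal} is the endomorphism $x\mapsto F(x,\ldots,x)$, and $F$ is
\emph{idempotent} if its diagonal is the identity. For $\pi:J\to J'$, the
\emph{minor} $F^\pi:V^{J'}\to V$ is defined by $F^\pi(a)=F(a\circ\pi)$. It has the
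same diagonal as $F$.

\begin{definition}
A \emph{selector} on a set of polymorphisms assigns to each member $F$ one of its
coordinates $\xi(F)$, so that $\xi(F^\pi)=\pi(\xi(F))$ whenever $F$ and $F^\pi$
both belong to the set.
\end{definition}

On a set closed under minors, this is a minion homomorphism to the projections in
the sense of \cite{BBKO}.

For $i\in J$ and $t\in V^J$, let $F_{i,t}(x)$ be the value of $F$ on the tuple
obtained from $t$ by replacing its $i$-th entry with $x$. We call $F_{i,t}$ the
\emph{translation of $F$ at $i$} with \emph{parameter} $t$.

If $F$ and $G$ have coordinate sets $J$ and $J'$, then $F*G$ has coordinate set
$J\times J'$. It applies $G$ to each row of a $J\times J'$ matrix and $F$ to the
results. The $s$-fold product $F^{*s}$ has coordinate set $J^s$. We use two facts
about it, in which $e$ denotes the diagonal of $F$.
\smallskip
\begin{compactenum}[(P1)]
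\item If $\pi_l:J^s\to J$ is the $l$-th projection, then
$(F^{*s})^{\pi_l}(a)=e^{l-1}\big(F(e^{s-l}\circ a)\big)$.
\item If $e$ fixes each element of $C\subseteq V$ and $t^1,\ldots,t^s\in C^J$,
then $F_{i_1,t^1}\circ\cdots\circ F_{i_s,t^s}$ is a translation of $F^{*s}$ at
$(i_1,\ldots,i_s)$ whose parameter has all its entries in $C$.
\end{compactenum}
\smallskip
The first is immediate. For the second, give each coordinate
$(j_1,\ldots,j_s)\neq(i_1,\ldots,i_s)$ the value $t^l_{j_l}$, where $l$ is least
with $j_l\neq i_l$.

\section{A loop lemma for tight digraphs}\label{sec:loop}

A coordinate $i$ of a polymorphism $F$ of $H$ \emph{slides} if $x\to\varphi(x)$
for some vertex $x$ and some composition $\varphi$ of one or more translations of
$F$ at $i$.

\begin{theorem}\label{thm:loop}
If a tight digraph has an idempotent polymorphism all of whose coordinates slide,
then it has a loop.
\end{theorem}

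\subsection{Definitions}

An \emph{action} of a digraph $K$ on $H=(V,E)$ is a homomorphism $H\times K\to H$,
written $(x,t)\mapsto x\cdot t$. The vertices of $K$ are \emph{letters}, and a
\emph{word} is a non-empty finite sequence of letters. Words act letter by letter
from left to right. We regard words of length $r$ as vertices of $K^r$, so that
\begin{equation}\label{eq:act}
x\to x'\ \text{ and }\ w\to w'\qquad\text{imply}\qquad x\cdot w\to x'\cdot w'.
\end{equation}
A word $w$ is \emph{forward} if $x\to x\cdot w$ for some $x$, called a
\emph{witness}. It is \emph{backward} if $x\cdot w\to x$ for some $x$.

A \emph{terminal class} is a minimal non-empty set $I\subseteq V$ such that
$I\cdot t\subseteq I$ for every letter $t$. By minimality, distinct terminal
classes are disjoint, and for any $x,y$ in the same terminal class there is a word
$w$ with $x\cdot w=y$. Every vertex is sent into a terminal class by some word.
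Treating the vertices one after another, we obtain a single word that sends all of
$V$ into the union of the terminal classes.

A coordinate $i$ of a polymorphism $F:H^J\to H$ defines an action of $H^J$ on $H$
by $x\cdot t=F_{i,t}(x)$. We call it the \emph{action at $i$}. The coordinate
slides exactly when this action has a forward word.

\subsection{Moving the witness}

The next lemma allows us to prescribe where the witness and the letters of a
forward word lie. This is what lets sliding pass to subdigraphs.

\begin{lemma}\label{lem:move}
Let a tight digraph $K$ act on $H$, and suppose that some word is forward. Let $U$
be a non-empty set of letters such that $K[U]$ is smooth, and let $u$ be a word
over $U$. Then $y\to y\cdot w$ for some $y\in V\cdot u$ and some word $w$ over
$U$.
\end{lemma}

\begin{proof}
We begin with two observations.
\smallskip
\begin{compactenum}[(a)]
\item If $w$ is forward with witness $x$ and $w\to w'$, then $w'$ is forward with
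witness $x\cdot w$.
\item If $w_0\to w_1\to\cdots$ is an infinite directed walk of words and $w_0$ is
forward, then the concatenations of words $w_j$ include a backward word and
arbitrarily long forward words.
\end{compactenum}
\smallskip
For (a), apply \eqref{eq:act} to the edge $x\to x\cdot w$. For (b), let $x_0$ be a
witness for $w_0$ and put $x_{j+1}=x_j\cdot w_j$. Then $x_j\to x_{j+1}$ for all $j$
by (a). Choose $j$ and $l\geq j+2$ with $x_j=x_l$. The word
$w_{j+1}\cdots w_{l-1}$ sends $x_{j+1}$ to $x_j$, so it is backward. Each word
$(w_j\cdots w_{l-1})^mw_j$ sends $x_j$ to $x_{j+1}$, so it is forward. Reversing
all edges of $H$ and $K$ gives the mirror images of (a) and (b), with forward and
backward exchanged.

By (b), there is a forward word of some length $r\geq|u|$. Prefixing letters from
$U$ to $u$ can only shrink $V\cdot u$, so we may assume that $|u|=r$.

For a directed cycle $Z$ of $K^r$ (possibly a loop), a \emph{$Z$-word} is a
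concatenation of vertices of $Z$, in any order and with repetitions allowed. Every
$Z$-word has an in-neighbour and an out-neighbour that are $Z$-words. Call $Z$
\emph{good} if some $Z$-word is forward. By (b) and its mirror image, $Z$ is good
if and only if some $Z$-word is backward.

Suppose that a directed walk of $K^r$ leads from a directed cycle $Z$ to a
directed cycle $Z'$. For all large $L$, every vertex of $Z$ starts a directed walk
of length exactly $L$ that ends on $Z'$. Hence every $Z$-word has a directed walk
to a $Z'$-word, and by (a), $Z'$ is good if $Z$ is. Likewise every $Z'$-word has a
directed walk from a $Z$-word. The mirror image of (a), applied to a backward
$Z'$-word, shows that $Z$ is good if $Z'$ is.

Since $K^r$ is smooth, each of its vertices $v$ reaches a directed cycle and is
reached from one. By the previous paragraph, the cycles that reach $v$ or are
reached from $v$ are either all good or all not good. Adjacent vertices give the
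same answer, because a cycle reaching the tail of an edge also reaches its head.
Now $K^r$ is connected, and by (a) any cycle reached from a forward word is good.
So all directed cycles of $K^r$ are good.

Choose a directed cycle $Z$ of $K[U]^r$ that reaches $u$ inside $K[U]^r$. Take a
forward $Z$-word $z_1\cdots z_s$, where each $z_j$ lies on $Z$. Move $z_s$ to $u$
along a directed walk of $K[U]^r$, and move the other $z_j$ along $Z$ by the same
number of steps. By (a), the result is a forward word $w'$ over $U$ that ends in
$u$. Let $x$ be its witness, and let $w$ be an out-neighbour of $w'$ over $U$.
Then $y=x\cdot w'$ lies in $V\cdot u$, and $y\to y\cdot w$ by (a).
\end{proof}

\begin{lemma}\label{lem:terminal}
An action of a tight digraph has a forward word if and only if some terminal class
contains both ends of an edge.
\end{lemma}

\begin{proof}
If $y\to y'$ lies in a terminal class, then some word sends $y$ to $y'$, and this
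word is forward. Conversely, apply Lemma~\ref{lem:move} with $U$ the set of all
letters and with a word $u$ that sends $V$ into the union of the terminal classes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loop}}

Steps 3--5 below adapt the proof of the loop lemma in \cite{BK} (see also the
exposition in \cite{Brady}). The additional task is to show that sliding is
inherited each time the digraph shrinks.

Let $H=(V,E)$ be a counterexample with the fewest vertices. Then $|V|\geq2$, since
a smooth digraph on one vertex has a loop. By minimality, every idempotent
polymorphism $T$ of $H$ satisfies the following.
\begin{quote}
$(\star)$\quad There is no non-empty $B\subsetneq V$, closed under $T$, such that
$H[B]$ is tight and every coordinate of the restriction of $T$ to $B$ slides.
\end{quote}
Let $T:H^J\to H$ be idempotent with all coordinates sliding, and let $p$ be a
fence for $H$.

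\step{1}{For each $i\in J$, the only terminal class of the action at $i$ is $V$.}

By Lemma~\ref{lem:terminal}, some terminal class $I$ contains an edge $y\to y'$.
We have $T(t)\in I$ whenever $t_i\in I$, so $I$ is closed under $T$. Every vertex
of $I$ can be written both as $y\cdot w$ and as $y'\cdot w'$. Taking an
out-neighbour of $w$ and an in-neighbour of $w'$ in \eqref{eq:act}, we see that
$H[I]$ is smooth.

The letter $(x,\ldots,x)$ fixes $x$. Hence there is a single $r$ such that
$I=\{y\cdot w:|w|=r\}$. Any two words $w,w'$ of length $r$ are joined by a walk
with pattern $p$, and $H[I]$ has a closed walk at $y$ with pattern $p$. By
\eqref{eq:act}, these give a walk with pattern $p$ from $y\cdot w$ to $y\cdot w'$
in $H[I]$. So $H[I]$ is tight.

The action at $i$ restricts to an action of $H^J$ on $H[I]$, which has a forward
word. Lemma~\ref{lem:move} for this action, with $U=I^J$, shows that $i$ slides in
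the restriction of $T$ to $I$. For $j\neq i$, apply Lemma~\ref{lem:move} to the
action at $j$ on $H$, with $U=I^J$ and with $u$ a single letter from $U$. As
$u_i\in I$, we have $V\cdot u\subseteq I$, so $j$ also slides in the restriction.
Now $(\star)$ gives $I=V$.

\step{2}{We may assume that $T$ has the following property.}
\begin{quote}
$(\triangle)$\quad For every coordinate $i$ and all $x,y\in V$, there is $t$ with
$T_{i,t}(x)=y$.
\end{quote}

By Step 1 and idempotence, there is $r$ such that, for all $i,x,y$, some
composition of exactly $r$ translations at $i$ sends $x$ to $y$. Let $s=r|J|$. Each
sequence $(i_1,\ldots,i_s)\in J^s$ has $r$ positions holding the same coordinate
$i$. At these positions use translations that together send $x$ to $y$. At every
other position use a translation that fixes the current vertex. By (P2), $T^{*s}$
satisfies $(\triangle)$. It is idempotent, and $(\triangle)$ implies that all its
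coordinates slide. We replace $T$ by $T^{*s}$, and again write $J$ for its set of
coordinates.

\medskip
Call a non-empty set $B\subseteq V$ \emph{absorbing} if $T(t)\in B$ whenever at
most one entry of $t$ lies outside $B$.

\step{3}{The only absorbing set is $V$.}

Let $B^+$ and $B^-$ denote the sets of out-neighbours and in-neighbours of
vertices of $B$. If $B$ is absorbing then so are $B^+$ and $B^-$, because $H$ is
smooth and $T$ preserves edges. Applying these operations along the pattern $p$
turns any non-empty set into $V$. So if there is a proper absorbing set, then there
is one, say $B$, with $B^+=V$ or $B^-=V$. In either case $H[B]$ contains a directed
cycle.

Let $D$ be the set of vertices that lie on a two-way infinite directed walk of
$H[B]$. Then $D$ is non-empty and $H[D]$ is smooth. Every vertex of $H$ lies on a
two-way infinite directed walk of $H$, and applying $T$ to such walks shows that
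$D$ is absorbing.

Suppose that $t,t'\in D^J$ differ in one coordinate. Join them by a walk with
pattern $p$ that in every other coordinate is a closed walk of $H[D]$. Its image
under $T$ is a walk from $T(t)$ to $T(t')$ in $H[D]$. Changing $(a,\ldots,a)$ into
$(b,\ldots,b)$ one coordinate at a time, we join any $a,b\in D$ by a walk of net
length $0$ in $H[D]$. So $H[D]$ is tight.

Finally, for each coordinate apply Lemma~\ref{lem:move} with $U=D^J$ and a single
letter $u\in U$. Absorption gives $V\cdot u\subseteq D$. Thus every coordinate of
the restriction of $T$ to $D$ slides, contradicting $(\star)$.

\medskip
Let $k$ be least with $\theta_k=V^2$. Since $|V|\geq2$, we have $k\geq1$.

\step{4}{There is a directed walk of length $k$ from every vertex to every
vertex.}

Call $R\subseteq V^2$ \emph{admissible} if it is preserved by $T$ and both its
projections equal $V$. We first claim that an admissible $R$ containing
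$\{c\}\times V$ for some $c$ equals $V^2$. Let
$Z=\{a:\{a\}\times V\subseteq R\}$, and suppose that $t_j\in Z$ for all $j\neq i$.
Choose $x$ with $(t_i,x)\in R$. For any $y\in V$, property $(\triangle)$ gives $t'$
with $t'_i=x$ and $T(t')=y$. Then $(t_j,t'_j)\in R$ for all $j$, so
$(T(t),y)\in R$. Hence $Z$ is absorbing, and $Z=V$ by Step 3. By symmetry, the
claim also holds if $R$ contains $V\times\{c\}$.

Next let $R$ be admissible, and suppose that any two vertices have a common
$R$-successor. We claim that $R=V^2$. For $X\subseteq V$, put
\[
R_X=\{(a,b): \text{the vertices of $X\cup\{a,b\}$ have a common $R$-successor}\}.
\]
This relation is symmetric, and it is preserved by $T$ because $T$ is idempotent.
We have $R_\emptyset=V^2$. If $R_X=V^2$, then $R_{X\cup\{c\}}$ contains
$\{c\}\times V$, so it is admissible and equals $V^2$ by the first claim. By
induction $R_V=V^2$. Thus $R$ contains some $V\times\{c\}$, and $R=V^2$.

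The relational powers of $S_k$ are symmetric and admissible, and $S_k^{2^m}=V^2$
for some $m$. Applying the second claim $m$ times gives $S_k=V^2$. One more
application, to the relation ``there is a directed walk of length $k$ from $a$ to
$b$'', completes the step.

\step{5}{The contradiction.}

Write $\theta=\theta_{k-1}$. Step 4 has the following consequence.
\begin{quote}
$(\dagger)$\quad For every infinite directed walk $b_1\to b_2\to\cdots$ and every
vertex $a$, there is a directed walk $a\to a_1\to a_2\to\cdots$ with
$(a_j,b_j)\in\theta$ for all $j\geq1$, and $a_j=b_j$ for all $j\geq k$.
\end{quote}
Indeed, go from $a$ to $b_k$ in $k$ steps and then follow the given walk. Both
$a_j$ and $b_j$ reach $b_{j+k-1}$ in $k-1$ steps.

Let $B$ be a class of $\theta$. It is a proper subset of $V$ by the choice of $k$.
It is closed under $T$, because $T$ is idempotent and preserves $\theta$. Using
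$(\dagger)$ with $a=b_1\in B$, we see that each vertex of $B$ has an out-neighbour
in $B$. Hence the set $B'$ of vertices on two-way infinite directed walks of $H[B]$
is non-empty. It too is closed under $T$. Let $D$ be the vertex set of a connected
component of $H[B']$. Then $H[D]$ is smooth, and we fix an infinite directed walk
$b_1\to b_2\to\cdots$ in it. Note that an infinite directed walk of $H[B]$ that
starts in $D$ stays in $D$.

By $(\dagger)$ with $a=b_1$, the digraph $H[D]$ has a directed walk of length $k$
from $b_1$ to $b_k$. It also has one of length $k-1$, so it is tight. If
$t\in D^J$, then $t$ is joined to $(b_1,\ldots,b_1)$ by a walk of $H[D]^J$. Its
image under $T$ joins $T(t)$ to $b_1$ in $H[B']$. Thus $D$ is closed under $T$.

Consider the action at any coordinate $i$, and an edge $x_0\to x_1$ of $H[D]$. By
$(\triangle)$ there is $t^0\in V^J$ with $x_0\cdot t^0=x_1$. Applying $(\dagger)$
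to each entry of $t^0$ gives a directed walk $t^0\to t^1\to\cdots$ with
$t^j\in B^J$ for $j\geq1$ and $t^k\in D^J$. Put $x_{j+1}=x_j\cdot t^j$. By
\eqref{eq:act}, $x_0\to x_1\to\cdots$ is a directed walk. It lies in $B$, and
therefore in $D$. The edge $x_k\to x_k\cdot t^k$ shows that $i$ slides in the
restriction of $T$ to $D$. This contradicts $(\star)$ and proves
Theorem~\ref{thm:loop}.\qed

\section{Polymorphisms of loopless tight digraphs}\label{sec:selector}

An operation $F:V^J\to V$ is \emph{full at} $i\in J$ if there is $c\in V$ such that
\[
\{F(t): t\in V^J,\ t_i=c\}=V.
\]

\begin{theorem}\label{thm:selector}
Let $H$ be a loopless tight digraph. There is a selector $\xi$ on the set of all
polymorphisms of $H$ such that no polymorphism $F$ is full at $\xi(F)$.
\end{theorem}

If a polymorphism of $H$ is full at $i$, then $i$ slides, since some translation
at $i$ sends $c$ to an out-neighbour of $c$. We first show that, for idempotent
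polymorphisms, a selector can avoid all sliding coordinates.

\subsection{Idempotent case}

The use of one large product in the following proof goes back to Taylor
\cite{Taylor}.

\begin{lemma}\label{lem:idem}
Let $H$ be a loopless tight digraph. There is a selector $\eta$ on the idempotent
polymorphisms of $H$ such that, for each of them $f$, the coordinate $\eta(f)$ does
not slide.
\end{lemma}

\begin{proof}
It suffices to consider coordinate sets of the form $\{1,\ldots,n\}$. There are
finitely many polymorphisms of each arity. So by K\H{o}nig's lemma it is enough to
define $\eta$ on arities at most $N$, for each $N$.

Let $T$ be the $*$-product of all idempotent polymorphisms of arity at most $N$. By
idempotence, each of them is a minor of $T$. By Theorem~\ref{thm:loop}, some
coordinate $i$ of $T$ does not slide. We define $\eta(T^\pi)=\pi(i)$.

To see that this is well defined, suppose that $T^\pi=T^\sigma$ while
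$\pi(i)\neq\sigma(i)$, and consider the action at $i$. Given $x,y\in V$, choose a
tuple $a$ with $a_{\pi(i)}=x$ and $a_{\sigma(i)}=y$. Then
\[
x\cdot(a\circ\pi)=T^\pi(a)=T^\sigma(a)=y\cdot(a\circ\sigma).
\]
Hence there is only one terminal class $I$. Take a word $u$ with
$V\cdot u\subseteq I$, words $u',u''$ with $u''\to u\to u'$, and an edge $x\to y$.
Since $uu''\to u'u$, we have $x\cdot uu''\to y\cdot u'u$, and both ends of this
edge lie in $I$. By Lemma~\ref{lem:terminal}, $i$ slides, a contradiction.

So $\eta$ is well defined, and it respects minors by construction. If a translation
of $T^\pi$ at $\pi(i)$ sends $x$ to $y$, then so does some translation of $T$ at
$i$. Since $i$ does not slide in $T$, neither does $\pi(i)$ in $T^\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:selector}}

Minors preserve the diagonal, so we may define $\xi$ separately for each diagonal
$e$. Fix $e$, and choose $r\geq1$ such that $\rho=e^r$ satisfies
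$\rho\circ\rho=\rho$. Let $C=\rho(V)$. The retract $H[C]$ is loopless and tight.
Let $\eta$ be the selector that Lemma~\ref{lem:idem} gives for $H[C]$.

For a polymorphism $G$ of $H$ with diagonal $\rho$, write $\overline{G}$ for the
restriction of $\rho\circ G$ to tuples over $C$. This is an idempotent polymorphism
of $H[C]$. For $F:H^J\to H$ with diagonal $e$, define
\[
\xi(F)=\eta\big(\,\overline{e^{r-1}\circ F}\,\big).
\]
The construction commutes with taking minors, so $\xi$ is a selector.

Suppose for contradiction that $F$ is full at $i=\xi(F)$, with $c$ as in the
definition. Let $G=F^{*r}$, which has diagonal $\rho$, and let
$g=\eta(\overline G)\in J^r$. By (P1) we have $G^{\pi_r}=e^{r-1}\circ F$, so the
last entry of $g$ is $i$.

We claim that $G$ is full at $g$. Since $F$ is surjective, any desired value of $G$
is obtained by prescribing suitable outputs for the innermost copies of $F$. Each
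innermost copy can produce its prescribed output with $c$ in coordinate $i$. This
puts $c$ in coordinate $g$ and proves the claim. In particular, $g$ slides in $G$.

It remains to carry this sliding over to $H[C]$. By Lemma~\ref{lem:terminal}, the
action of $G$ at $g$ has a terminal class $I$ containing an edge $y\to y'$. The
vertex $\rho(y)=y\cdot(y,\ldots,y)$ also lies in $I$. Hence $y'=\rho(y)\cdot w_0$
for some word $w_0$, say of length $s$.

Let $K$ be the digraph of all words of length $s$. It is a power of $H$, so it is
tight, and it acts on $H[C]$ by
\[
x\diamond w=\rho(x\cdot w).
\]
The single letter $w_0$ is forward for this new action, because
$\rho(y)\to\rho(y')=\rho(y)\diamond w_0$. Let $U$ consist of the vertices of $K$
that have all their entries in $C$. Then $K[U]$ is a power of $H[C]$, so it is
smooth. By Lemma~\ref{lem:move}, the new action has a forward word over $U$. By
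(P2), each letter of $U$ acts on $C$ as a translation of $f=\overline{G^{*s}}$ at
$(g,\ldots,g)$. Therefore the coordinate $(g,\ldots,g)$ of $f$ slides.

On the other hand, $\rho$ is the identity on $C$, so (P1) gives
$f^{\pi_l}=\overline G$ for $l=1,\ldots,s$. Thus $\pi_l(\eta(f))=g$ for every $l$,
that is, $\eta(f)=(g,\ldots,g)$. This contradicts the choice of $\eta$.\qed

\section{Hardness of $\QCSP(\bB)$}\label{sec:hard}

This section applies to arbitrary templates.

\begin{theorem}\label{thm:hard}
Suppose that the polymorphisms of $\bB$ have a selector $\xi$ such that no
polymorphism $F$ is full at $\xi(F)$. Then $\QCSP(\bB)$ is Pspace-complete. For
every $k\geq1$, its restrictions to $\Pi_{2k}$ and $\Sigma_{2k+1}$ sentences are
complete for $\Pi_{2k}^{\rm P}$ and $\Sigma_{2k+1}^{\rm P}$, respectively.
\end{theorem}

The upper bounds are immediate. For hardness we reduce from the evaluation of
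quantified Boolean formulas
\[
\Psi=\exists\bar y_0\ \forall\bar x_1\,\exists\bar y_1\ \cdots\
\forall\bar x_k\,\exists\bar y_k\ \psi ,
\]
where the $\bar x_l$ and $\bar y_l$ are blocks of variables. This problem is
Pspace-complete. For fixed $k$ it is $\Sigma_{2k+1}^{\rm P}$-complete, and it is
$\Pi_{2k}^{\rm P}$-complete when $\bar y_0$ is required to be empty
\cite{Stockmeyer,Wrathall}.

\subsection{The veto game}

Fix an alphabet $A$ of size $q\geq2$. An \emph{$A$-sentence} has the form
\[
\Theta=\exists Y_0\ \forall X_1\,\exists Y_1\ \cdots\ \forall X_k\,\exists Y_k\
\vartheta .
\]
Its variables range over $A$, and $\vartheta$ is a conjunction of constraints
$R(z_1,z_2,z_3)$ with arbitrary non-empty relations $R\subseteq A^3$.

\begin{definition}
The \emph{veto game} on $\Theta$ is played block by block. At a block $X_l$,
Adversary names one forbidden symbol for each variable, and then Prover assigns
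each variable a symbol other than the forbidden one. At a block $Y_l$, Prover
assigns the variables freely. She wins if $\vartheta$ holds at the end.
\end{definition}

For a single variable, Prover can answer every veto exactly when she has two
winning values. So the veto game weakens $\forall$ to a blockwise form of the
counting quantifier $\exists^{\geq2}$.

\begin{lemma}\label{lem:veto}
From $\Psi$ one can compute in polynomial time an $A$-sentence $\Theta$ with the
same $k$, and with $Y_0$ empty if $\bar y_0$ is empty, such that:
\begin{compactenum}[(i)]
\item if $\Psi$ is true, then $\Theta$ is true;
\item if $\Psi$ is false, then Adversary wins the veto game on $\Theta$.
\end{compactenum}
\end{lemma}

\begin{proof}
Adversary will use his vetoes to place his intended moves on a list of fewer than
$q$ candidates, and Prover will have to answer every candidate on the list. The way
the list is formed comes from zero-error list decoding \cite{Elias}.

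Let $m_l$ be the total length of $\bar x_1,\ldots,\bar x_l$. A \emph{test of level
$l$} is a pair $(W,\alpha)$, where $W\subseteq\{1,\ldots,m_l\}$ has fewer than $q$
elements and $\alpha:A\to\{0,1\}^W$ is injective. As $q$ is fixed, there are
polynomially many tests. The block $X_l$ has one variable for each test of level
$l$. If the variable of $(W,\alpha)$ has value $a$, then a binary string $z$
\emph{passes} the test when $z|_W\neq\alpha(a)$. A \emph{survivor of level $l$} is
a string in $\{0,1\}^{m_l}$ that passes all tests of level $l$.

Fix any values for $X_l$, and let $h\leq m_l$. We claim that fewer than $q$ strings
of length $h$ pass all tests of level $l$ with $W\subseteq\{1,\ldots,h\}$. Any $q$
distinct strings have distinct restrictions to some set $W$ of at most $q-1$
positions. Let $\alpha$ enumerate these restrictions. Then one of the strings fails
the test $(W,\alpha)$, which proves the claim. It follows that there are fewer than
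$q$ survivors of level $l$, and that they can be listed in polynomial time by
increasing $h$ one step at a time.

We read symbols as bits through a fixed surjection $A\to\{0,1\}$. The block $Y_0$
holds an assignment to $\bar y_0$. For $l\geq1$, the block $Y_l$ holds $q-1$
assignments to $\bar y_l$. The $j$-th of these is the \emph{reply} to the
lexicographically $j$-th survivor of level $l$, if there is one.

Call $z\in\{0,1\}^{m_k}$ \emph{live} if, for every $l$, its prefix of length $m_l$
is a survivor of level $l$. An assignment to all the blocks is \emph{accepted} if,
for every live $z$, the formula $\psi$ is satisfied by $z$, the assignment in
$Y_0$, and the replies to the prefixes of $z$.

Acceptance is decidable in polynomial time, so we can compute a Boolean circuit of
fan-in two that decides it from the binary codes of the symbols. Append to $Y_k$ a
new variable for each input bit and each gate. Let $\vartheta$ state that these
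variables are correctly computed and that the output is $1$. Each of these
conditions involves at most three variables, and can be written as a ternary
constraint by repeating variables. The new variables can be chosen to satisfy
$\vartheta$ exactly when the assignment is accepted. This defines $\Theta$.

If $\Psi$ is true, Prover fixes a winning strategy for $\Psi$. She uses it to
choose $\bar y_0$ and to reply to every survivor. Each live $z$ then describes a
play that follows her strategy, so the assignment is accepted. This proves (i).

If $\Psi$ is false, Adversary fixes a winning strategy for $\Psi$. He builds
strings $z_1,\ldots,z_k$, each extending the previous one, starting from the empty
string $z_0$. At the block $X_l$ he has seen $\bar y_0$ and the replies to
$z_1,\ldots,z_{l-1}$. He appends to $z_{l-1}$ the value of $\bar x_l$ that his
strategy prescribes, obtaining $z_l$. For each test $(W,\alpha)$ he forbids the
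symbol $a$ with $\alpha(a)=z_l|_W$, or an arbitrary symbol if there is no such $a$.
Whatever Prover now assigns, $z_l$ is a survivor. At the end $z_k$ is live and the
play it describes falsifies $\psi$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

Let $V$ be the domain of $\bB$ and let $n=|V|$. Then $n\geq2$, since otherwise the
identity would be full at its only coordinate. We use the alphabet $A=V^{n^2}$. For
$h=1,\ldots,n^2$, let $p_h\in V^A$ be the tuple whose entry at $a\in A$ is $a_h$.

In each $a\in A$, some $c\in V$ occurs at least $n$ times. Fix such a $c$, and fix
a tuple $v(a)\in A$ that takes every value of $V$ on the positions where $a$ equals
$c$. For every polymorphism $F:\bB^A\to\bB$ we then have
\begin{equation}\label{eq:veto}
F(p_h)=v(a)_h\ \text{ for all } h\qquad\Longrightarrow\qquad \xi(F)\neq a .
\end{equation}
Indeed, the tuples $p_h$ with $a_h=c$ all have $c$ in coordinate $a$, and $F$ maps
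them onto $V$. So $F$ is full at $a$.

Let $\Theta$ be the $A$-sentence from Lemma~\ref{lem:veto}. We translate it into a
sentence $\Phi$ over $\bB$. We use the long-code construction (see \cite{BBKO}),
and attach universal variables to a power of the template as in \cite{CMM}. A
\emph{table} with coordinate set $J$ is a family of variables $F(t)$, $t\in V^J$,
together with the atoms stating that $F$ is a polymorphism of $\bB$. The
quantifier-free part of $\Phi$ consists of the following.
\smallskip
\begin{compactitem}
\item For each variable $z$ of $\Theta$, a table $F_z$ with coordinate set $A$.
\item For each constraint $\gamma=R(z_1,z_2,z_3)$, a table $F_\gamma$ with
coordinate set $R$, and equalities stating that $F_{z_j}=F_\gamma^{\pi_j}$ for the
three projections $\pi_j:R\to A$.
\item For each universal variable $z$ of $\Theta$, a tuple $b_z$ of $n^2$ new
variables, and the equalities $F_z(p_h)=(b_z)_h$ for all $h$.
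\end{compactitem}
\smallskip
The prefix of $\Phi$ first quantifies the tables of $Y_0$ existentially. Then, for
$l=1,\ldots,k$, it quantifies the tuples $b_z$ with $z\in X_l$ universally, and
after them the tables of $X_l\cup Y_l$ existentially. The tables $F_\gamma$ join
the last existential block. Each table has constant size, and $\Phi$ has the same
pattern of quantifier blocks as $\Psi$.

Suppose that $\Psi$ is true, so that $\Theta$ is true. Prover treats each
$b_z\in A$ as Adversary's value for $z$ and follows a winning strategy for
$\Theta$. When $z$ has value $a$, she lets $F_z$ be the projection onto coordinate
$a$. For universal $z$ this gives $F_z(p_h)=(b_z)_h$. For each constraint
$\gamma$, she lets $F_\gamma$ be the projection onto the triple of values of its
variables, which belongs to $R$. All atoms and equalities hold, so
$\bB\models\Phi$.

Conversely, suppose that Prover has a winning strategy for $\Phi$. She uses it to
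play the veto game on $\Theta$. When Adversary forbids $a$ for $z$, she sets
$b_z=v(a)$. Whenever her strategy produces a table $F_z$, she gives $z$ the value
$\xi(F_z)$. By \eqref{eq:veto}, she respects all vetoes. For every constraint
$\gamma=R(z_1,z_2,z_3)$, the selector property gives
\[
\big(\xi(F_{z_1}),\xi(F_{z_2}),\xi(F_{z_3})\big)=\xi(F_\gamma)\in R .
\]
So she wins the veto game, and $\Psi$ is true by Lemma~\ref{lem:veto}(ii).

It remains to remove the equalities. They generate a partition of the variables of
$\Phi$. If every universal variable is the earliest member of its class, we replace
each variable by the earliest member of its class. This preserves truth. Otherwise
$\Phi$ is false, as $n\geq2$, and we output
$\exists x\,\bigwedge_R R(x,\ldots,x)$, with $R$ ranging over the relations of
$\bB$. This sentence is false too. If it were true, $\bB$ would have a constant
binary polymorphism. Such a polymorphism is unchanged by exchanging its two
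coordinates, so no selector could be defined on it.\qed

\section{Cases in NP -- Proofs of Theorems \ref{thm:graphs} and
\ref{thm:smooth}}\label{sec:np}

For a digraph $H=(V,E)$, let $H^\bullet$ be the power $H^V$ with one additional
unary relation $\{\mathrm{id}\}$, where $\mathrm{id}\in V^V$ is the identity map.
The following extends the treatment of bipartite and disconnected graphs in
\cite{MM}.

\begin{proposition}\label{prop:np}
If a loopless smooth digraph $H$ is not tight, then $\QCSP(H)$ and
$\CSP(H^\bullet)$ are polynomial-time equivalent.
\end{proposition}

\begin{proof}
View the quantifier-free part of an instance of $\QCSP(H)$ as a digraph on its
variables. The instance is true if and only if the sentence induced by each
connected component is true.

Suppose that a component contains a universal variable $y$ and an earlier variable
$x$. Join $x$ to $y$ by a walk, of net length $\ell$ say. If the instance were
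true, then some value of $x$ would be joined to every vertex of $H$ by a walk of
net length $\ell$. Any two vertices would then be joined by a walk of net length
$0$, and $H$ would be tight by Lemma~\ref{lem:tight}. So the instance is false, and
we map it to $\exists x\,E(x,x)$.

Otherwise each component has at most one universal variable, and that variable
comes first. A component with universal variable $x$ is true if and only if, for
every $a\in V$, it has a homomorphism to $H$ sending $x$ to $a$. Equivalently, it
has a homomorphism to $H^V$ sending $x$ to $\mathrm{id}$. A component with no
universal variable maps to $H$ if and only if it maps to $H^V$. Placing the
universal variables in the unary relation therefore gives an equivalent instance of
$\CSP(H^\bullet)$.

For the converse reduction, identify all variables that lie in the unary relation.
Quantify the resulting variable, if there is one, universally and outermost.
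\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Part (i) follows from Theorems~\ref{thm:selector} and~\ref{thm:hard}. Part (ii)
follows from Proposition~\ref{prop:np} and the theorem that the CSP of every finite
structure is in P or NP-complete \cite{Bulatov,Zhuk20}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
The first two cases are Theorem~\ref{thm:old}(i) and (ii). A connected
non-bipartite graph, viewed as a symmetric digraph, is smooth. Traversing an odd
cycle with alternating forward and backward steps gives a closed walk of net length
$1$. So Theorem~\ref{thm:smooth}(i) applies.
\end{proof}

\section{Proof of Corollary \ref{cor:counting}}\label{sec:counting}

Membership in Pspace is clear. Let $H_1,\ldots,H_s$ be the non-bipartite components
of $H$ with exactly $j$ vertices, and let $\mathcal T_i$ be the set of
yes-instances of $\QCSP(H_i)$. Number them so that $\mathcal T_1$ is maximal under
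inclusion. For each $i$ with $\mathcal T_i\neq\mathcal T_1$, fix a sentence in
$\mathcal T_1\setminus\mathcal T_i$. We reduce from $\QCSP(H_1)$, which is
Pspace-complete by Theorem~\ref{thm:graphs}.

Given $\Psi$, let $\Psi'$ be a prenex form of the conjunction of $\Psi$ with these
fixed sentences, on disjoint sets of variables, and with one unused universal
variable added. Then $H_1\models\Psi$ if and only if $H_i\models\Psi'$ for some
$i$.

Fix an odd $L$ such that, in each non-bipartite component of $H$, any two vertices
(equal or not) are joined by a walk of length $L$. Add to $\Psi'$ an outermost
existential variable $z$, a cycle of length $L$ through $z$, and a path of length
$L$ from $z$ to each variable of $\Psi'$. Quantify the remaining vertices of the
cycle and paths existentially and innermost. Finally, replace every $\forall$ by
$\exists^{\geq j}$.

The new constraints say exactly that $z$ lies in a non-bipartite component and that
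all variables of $\Psi'$ lie in that same component. If the component has fewer
than $j$ vertices, the quantifier $\exists^{\geq j}$ cannot be satisfied. Otherwise
the component is some $H_i$, on which $\exists^{\geq j}$ means $\forall$. So the
new sentence holds in $H$ if and only if $H_i\models\Psi'$ for some $i$.\qed

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:graphs} supplies the trichotomy for the QCSP whose absence was
noted in \cite{MS}. It does not classify $\{1,2\}$-$\CSP(H)$, where the boundary is
different. For example, every vertex of the connected non-bipartite graph
$K_{2,2,2}$ has a twin. On this graph $\exists^{\geq2}$ is equivalent to $\exists$,
so the problem is only NP-complete.

We have not classified digraphs with sources or sinks, or tight digraphs with
loops. Theorem~\ref{thm:hard} may be of use for other templates, since it assumes
neither constants nor that the template is a core. It would be interesting to know
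how far its hypothesis is from being necessary, among templates with an NP-hard
CSP, and how it compares with the relational criterion of \cite{Zhuk24}.

\end{document}
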